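\documentclass[11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbf{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Zero-energy decay by the maximum principle]
{Decay of zero-energy states of non-local Schr\"odinger operators by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the estimates of Kaleta and L\H orinczi for zero-energy eigenfunctions and resonances of
non-local Schr\"odinger operators with decaying potentials. The upper and lower bounds come from one inequality,
obtained by touching the solution with a paraboloid. No Green functions, exit distributions or boundary Harnack
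estimates are needed, and several hypotheses of the original theorems can be dropped.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Let $H=-L+V$, where $L$ generates a symmetric L\'evy process with jump density $\nu$, and $V$ tends to zero at
infinity. Eigenfunctions of $H$ at negative eigenvalues have been studied since the work of Carmona, Masters and
Simon \cite{CMS}. When $\nu$ is heavy-tailed, the ground state typically decays like $\nu$, see \cite{KL17}. These
results use the gap between the eigenvalue and the essential spectrum, and at zero energy there is no gap.

Solutions of $H\varphi=0$ were treated by Kaleta and L\H orinczi \cite{KL}, for densities $\nu$ with a doubling
property. If $V$ is positive at infinity and dominates the kinetic energy at scale $|x|$, they showed that the rate
of decay is $\nu/V$, with an exponential correction when $\nu/V$ is not integrable. They also obtained a better rate
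for antisymmetric solutions, and bounds for $L^p$-solutions when the potential is weaker or negative. Their proof
has two parts. The first is a uniform estimate of harmonic functions, which comes from the boundary Harnack theory
of \cite{BKK} by way of \cite{KL17}, and requires an assumption on the Green functions of large balls. The second
is a pair of inductions which improve the resulting integral inequalities infinitely many times. The inverse problem
of describing $V$ in terms of $\varphi$ was later studied in \cite{AL}.

For the fractional Laplacian one can also compare solutions with explicit powers of $|x|$. This was done in
\cite{FQT} for constant potentials, and in \cite{DPY} for nonlinear equations with decaying potentials. In the
setting of \cite{KL} there is no scaling and no regularity of $\nu$ or $V$, and we know of no second proof in that
generality.

Here we prove the four main results of \cite{KL}, Theorems 4.1--4.3 and 5.1, under the same numbers. (All numbers
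refer to the arXiv version.) Instead of constructing a barrier, we evaluate the equation at a point where a
paraboloid touches the solution. For a positive solution and a regular potential which dominates the kinetic
energy, this leads to
\begin{equation}\label{eq:idea}
\varphi(x)\asymp\frac{\nu(x)}{V(x)}\int_{|z|<|x|}\varphi(z)\,dz .
\end{equation}
Integrated over spheres, \eqref{eq:idea} is a linear differential inequality for the mass of $\varphi$ in a ball,
and the decay rates follow from Gronwall's lemma. The Green function assumption is never used. The sign and nodal
conditions disappear from all the upper bounds, and for negative potentials there is no loss in the exponent.

Touching by test functions is the basic device in the viscosity theory of integro-differential equations \cite{CS}.
Our lower bound is a variant of the proof of the half Harnack inequality by Ros-Oton and Serra \cite[Th.~2.2]{RS}.
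For the $L^p$-bound we use the radial monotonicity of unimodal laws \cite{W}, as is done in \cite{G}; a supremum
estimate for harmonic functions of unimodal processes is in \cite{GK}. The form of the theorems, the choice of balls
of radius comparable to $|x|$, and the reflection argument in Theorem \ref{th:odd} are taken from \cite{KL}.

Section 2 describes the setting and the standard facts which we use. Section 3 contains the touching inequality and
the other general estimates. Potentials positive at infinity are treated in Section 4, and those negative at infinity
in Section 5. Section 6 gives examples.

\section{The operators and their Feynman-Kac semigroups}

\subsection{L\'evy generators and truncated jump kernels}
The letters $c,C$ denote positive constants which may change from line to line. They do not depend on the solution
$\varphi$ unless we say so. We write $f_1\asymp f_2$ if $cf_1\le f_2\le Cf_1$.

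Let $(X_t)_{t\ge0}$ be the L\'evy process in $\R^d$ with exponent
$\psi(\xi)=A\xi\cdot\xi+\int(1-\cos(\xi\cdot z))\nu(z)\,dz$. Here $A$ is a symmetric non-negative definite matrix,
and $\nu$ is an even L\'evy density of infinite mass. Then $X_t$ has a density $p(t,\cdot)$ for every $t>0$
\cite[Th.~27.7]{Sato}, and the generator acts on $C^2_{\rm b}(\R^d)$ by
$$
Lf(x)=\tr\big(AD^2f(x)\big)+\frac12\int\big(f(x+z)+f(x-z)-2f(x)\big)\nu(z)\,dz .
$$
Throughout the paper we assume the following. The labels are those of \cite{KL}, whose Green function condition
(A3) we omit.
\begin{itemize}
\item[\textbf{(A1)}] There is a non-increasing $g:(0,\infty)\to(0,\infty)$ such that $\nu(z)\asymp g(|z|)$ for
$z\ne0$, and $g(r)\le Cg(2r)$ for $r\ge1$.
\item[\textbf{(A2)}] The density $p(t_{\rm b},\cdot)$ is bounded for some $t_{\rm b}>0$.
\end{itemize}
Put
$$
\Psi(r)=\sup_{|\xi|\le r}\psi(\xi),\qquad
\Phi(r)=\frac{2\tr A}{r^2}+\int\Big(1\wedge\frac{|z|^2}{r^2}\Big)\nu(z)\,dz .
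$$
The function $\Phi$ goes back to Pruitt \cite{P}. Clearly, $\Phi(r)$ is non-increasing and $r^2\Phi(r)$ is
non-decreasing. For every symmetric L\'evy process,
\begin{equation}\label{eq:pruitt}
\Phi(r)\asymp\Psi(1/r),\qquad r>0,
\end{equation}
with constants depending only on $d$, see \cite[Lem.~4]{G}.

We flatten the jump kernel inside a ball of radius $r$ by setting
$$
g_r(z)=g(|z|\vee r),\qquad \nu_r(z)=\frac{g_r(z)}{g(|z|)}\,\nu(z),\qquad J(r)=\int g_r(z)\,dz .
$$
Thus $\nu_r$ is even, $\nu_r\asymp g_r$, $\nu_r\le\nu$, and $\nu_r(z)=\nu(z)$ for $|z|\ge r$.

\begin{lemma}\label{lm:kernel}
Let $r\ge1$.
\begin{itemize}
\item[(1)] $r^dg(r)\le C\Phi(r)$ and $J(r)\le C\Phi(r)$. The function $g/J$ is non-increasing.
\item[(2)] $\|\nu_r\|_q\le C\Phi(r)r^{-d/p}$ whenever $1\le p\le\infty$ and $1/p+1/q=1$.
\item[(3)] If $|x|=6r$ and $|y-x|\le r$, then $\nu_r(z-y)\asymp g_{|x|}(z)$ for all $z\in\R^d$.
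\end{itemize}
\end{lemma}

\begin{proof}
In the integral defining $\Phi(r)$, the region $|z|<r$ contributes at least $cr^dg(r)$, and the region $|z|\ge r$
at least $c\int_{|z|\ge r}g(|z|)\,dz$. This gives both bounds in (1). The monotonicity follows from
$$
\frac{J(r)}{g(r)}=\int\Big(1\wedge\frac{g(|z|)}{g(r)}\Big)dz .
$$
By (1), $\|\nu_r\|_1\le C\Phi(r)$ and $\|\nu_r\|_\infty\le C\Phi(r)r^{-d}$, which imply (2). Part (3) follows from
(A1), because $|z-y|\vee r\asymp|z|\vee|x|$.
\end{proof}

\subsection{Zero-energy solutions}
The potential $V=V_+-V_-$ is always a real function in the $X$-Kato class which tends to zero at infinity. For such
$V$ the Kato condition reads $\lim_{t\downarrow0}\sup_x\ex^x\int_0^t|V(X_s)|\,ds=0$, and it implies that $V$ is
locally integrable. Let
$$
T_tf(x)=\ex^x\Big[e^{-\int_0^tV(X_s)ds}f(X_t)\Big].
$$
We use three textbook facts, see e.g.\ \cite{DC}. The operators $T_t$ form a symmetric semigroup. By Khasminskii's
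lemma, $\sup_x\ex^x\exp(2\int_0^t|V(X_s)|ds)$ is finite and tends to $1$ as $t\downarrow0$. Finally, Dynkin's formula
$T_t\chi-\chi=\int_0^tT_s(L\chi-V\chi)\,ds$ holds for $\chi\in C_{\rm c}^\infty(\R^d)$.

As in \cite{KL}, a \emph{solution} is a real function $\varphi\not\equiv0$ which belongs to $L^p(\R^d)$ for some
$p\in[1,\infty]$ and satisfies $T_t\varphi=\varphi$ for all $t>0$. This covers both eigenfunctions and resonances.

Inequalities involving $L$ are understood weakly. For bounded $f$ and open $D$, we say that $Lf\ge F$ in $D$ if
$\int fL\chi\ge\int F\chi$ for all non-negative $\chi\in C^\infty_{\rm c}(D)$. Note that $L\chi\in L^1(\R^d)$.

\begin{lemma}\label{lm:weak}
A solution $\varphi\in L^p(\R^d)$ is bounded and continuous, and $\|\varphi\|_\infty\le C\|\varphi\|_p$. Moreover,
$L\varphi=V\varphi$ and $L|\varphi|\ge V|\varphi|$ in $\R^d$.
\end{lemma}

\begin{proof}
By the Cauchy-Schwarz inequality and (A2), $T_{t_{\rm b}}$ is bounded from $L^2$ to $L^\infty$, and hence, by
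symmetry, from $L^1$ to $L^2$. So $T_{2t_{\rm b}}$ maps both $L^1$ and $L^\infty$ boundedly into $L^\infty$, which
gives $\|\varphi\|_\infty\le C\|\varphi\|_p$. As $t\downarrow0$, the continuous functions $p(t,\cdot)*\varphi$
converge uniformly to $\varphi=T_t\varphi$, by Khasminskii's lemma.

For bounded continuous $f$, Dynkin's formula and symmetry give
$$
\frac1t\int(T_tf-f)\chi=\frac1t\int_0^t\!\!\int (T_sf)(L\chi-V\chi)\,dx\,ds\longrightarrow\int f\,(L\chi-V\chi),
\qquad t\downarrow0 .
$$
The left side vanishes for $f=\varphi$. It is non-negative for $f=|\varphi|$ and $\chi\ge0$, because
$T_t|\varphi|\ge|T_t\varphi|=|\varphi|$.
\end{proof}

\section{Maximum principle estimates}
\noindent
All our pointwise bounds rest on the following inequality.

\begin{lemma}\label{lm:touch}
Let $f$ be bounded and continuous on $\R^d$, with $f(x)>0$. Let $0<r\le R$, $m,b\ge0$ and $B=B(x,3R)$. If
$Lf\ge mf-b$ in $B\cap\{f>0\}$, then there is a point $y$ with $|y-x|\le R$ such that
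$$
mf(x)\le b+\frac{r^2}{R^2}\,\Phi(r)\sup_Bf+\int f(z)\nu_r(z-y)\,dz .
$$
\end{lemma}

\begin{proof}
Put $S=\sup_Bf$ and $f_\eps=f*\rho_\eps$, where $\rho_\eps\ge0$ is a smooth mollifier supported in $B(0,\eps)$.
Take $\eps<R$ so small that $f_\eps(x)>f(x)/2$. Let $y=y_\eps$ be a maximum point of
$$
z\longmapsto f_\eps(z)-\frac{S}{R^2}|z-x|^2
$$
on the closed ball $|z-x|\le2R$. On this ball $f_\eps\le S$, and the maximum is at least $f_\eps(x)>0$. Hence
$|y-x|<R$ and $f_\eps(y)\ge f_\eps(x)$. By maximality,
$$
D^2f_\eps(y)\le\frac{2S}{R^2}I,\qquad
f_\eps(y+z)+f_\eps(y-z)-2f_\eps(y)\le\frac{2S}{R^2}|z|^2\quad\text{for }|z|\le r .
$$
Write $\nu=(\nu-\nu_r)+\nu_r$. The first term lies between $0$ and $\nu$, and vanishes for $|z|\ge r$. Since
$f_\eps(y)>0$, we obtain
$$
Lf_\eps(y)\le\frac{r^2}{R^2}\,\Phi(r)S+\int f_\eps(z)\nu_r(z-y)\,dz .
$$
On the other hand, $f$ is uniformly continuous on $B$ and $f_\eps(y)>f(x)/2$, so $f>0$ on $B(y,\eps)$ for small
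$\eps$. Testing the hypothesis with $\rho_\eps(y-\cdot)$ gives $Lf_\eps(y)\ge mf_\eps(y)-b\ge mf_\eps(x)-b$. Now let
$\eps\downarrow0$ along a sequence for which $y_\eps$ converges.
\end{proof}

The supremum on the right side will be removed by a standard absorption argument.

\begin{lemma}\label{lm:absorb}
Let $u\ge0$ be a bounded function on $\R^d$, let $w$ be a positive function, and let $0<\kappa<1$. Suppose that for
every $x$ there are a number $\theta\in[0,\kappa]$ and a non-empty set $B$ such that
$$
u(x)\le\theta\sup_Bu+w(x),\qquad \theta\sup_Bw\le\kappa w(x).
$$
Then $u\le w/(1-\kappa)$.
\end{lemma}

\begin{proof}
For $\sigma>0$ the number $S=\sup u/(w+\sigma)$ is finite. The hypotheses give $u\le(\kappa S+1)(w+\sigma)$, so
$S\le1/(1-\kappa)$. Let $\sigma\downarrow0$.
\end{proof}

The last lemma of this section turns integrability into decay. It is needed only for Theorem \ref{th:upper}(3) and
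Theorem \ref{th:neg}.

\begin{lemma}\label{lm:Lp}
Suppose that
\begin{equation}\label{eq:small}
\lim_{\delta\downarrow0}\ \limsup_{|x|\to\infty}\frac{V_-(x)}{\Phi(\delta|x|)}=0 .
\end{equation}
Then every solution $\varphi\in L^p(\R^d)$, $1\le p<\infty$, satisfies
$|\varphi(x)|\le C\|\varphi\|_p(1+|x|)^{-d/p}$ on $\R^d$.
\end{lemma}

\begin{proof}
\emph{Step 1.} We claim that there is $c_0>0$ with the following property. For every $r\ge1$ there is
$\lambda\ge c_0\Phi(r)$ such that, if $\zeta$ is an independent exponential time of rate $\lambda$, then
\begin{equation}\label{eq:spread}
\ex^xF(X_\zeta)\le\tfrac{13}{16}\|F\|_\infty+Cr^{-d/p}\|F\|_p,\qquad x\in\R^d,\ F\ge0 .
\end{equation}
Choose $c>0$ such that $j=cg_1\le\nu$. Then $X=Y+Z$ with independent L\'evy processes $Y$ and $Z$, where $Y$ starts
at $0$ and is compound Poisson with jump intensity $j$. Denote its exponent and its Pruitt function by $\psi_Y$ and
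$\Phi_Y$. For $r\ge1$ we have
$$
\Phi(r)\le Cr^{-2}+C\Phi_Y(r)\le C\Phi_Y(r),
$$
since $r^2\Phi_Y(r)\ge\Phi_Y(1)$. By \eqref{eq:pruitt} for $Y$, there is $\xi$ with $|\xi|\le1/r$ and
$\lambda:=\psi_Y(\xi)\ge c_0\Phi(r)$. With this $\lambda$,
$$
\tfrac12=1-\ex\, e^{-\lambda\zeta}=\ex\big[1-\cos(\xi\cdot Y_\zeta)\big]\le\tfrac18+2\,\pr(|Y_\zeta|>r/2),
$$
so $\pr(|Y_\zeta|\le r/2)\le13/16$.

Convolutions of non-negative radially non-increasing functions are radially non-increasing. Indeed, such functions
are mixtures of indicators of balls, for which this is clear. Off the origin, therefore, $Y_t$ has the radially
non-increasing density $e^{-t\|j\|_1}\sum_{n\ge1}t^nj^{*n}/n!$. Its integral is at most $1$, so it is bounded by
$Cr^{-d}$ on $\{|z|>r/2\}$. Conditioning on $\zeta$ and $Z$, we get
$\ex^x[F(X_\zeta)^p;\,|Y_\zeta|>r/2]\le Cr^{-d}\|F\|_p^p$. Now \eqref{eq:spread} follows by H\"older's inequality.

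\emph{Step 2.} Let $u=|\varphi|$, $r\ge1$, $K\ge1$, $B=B(x,3Kr)$ and $S=\sup_Bu$. With $\lambda$ and $\zeta$ as in
Step 1, put $v(y)=\ex^y(u\1_B)(X_\zeta)$. This function is bounded and continuous, because $X_\zeta$ has a density,
and it satisfies the resolvent equation $Lv=\lambda v-\lambda u\1_B$. Hence $f=u-v$ satisfies $f\le u$ and
$$
Lf\ge\lambda f+Vu\ge\lambda f-S\sup_BV_-\qquad\text{in }B .
$$
If $f(x)>0$, then Lemma \ref{lm:touch} with $R=Kr$, H\"older's inequality and Lemma \ref{lm:kernel}(2) give
$$
\lambda f(x)\le S\sup_BV_-+K^{-2}\Phi(r)S+C\Phi(r)r^{-d/p}\|u\|_p .
$$
This is also true if $f(x)\le0$. Dividing by $\lambda$ and adding the bound \eqref{eq:spread} for $v(x)$, we find
$$
u(x)\le\Big(\frac{13}{16}+\frac1{c_0K^2}+\frac{\sup_BV_-}{c_0\Phi(r)}\Big)S+Cr^{-d/p}\|u\|_p .
$$
Fix $K$ with $c_0K^2\ge32$, and take $r=\delta|x|$. By \eqref{eq:small}, if $\delta$ is small enough, the bracket is
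at most $7/8$ for all large $|x|$. We fix such a $\delta$, also requiring $3K\delta\le\frac12$ and
$\frac78(1-3K\delta)^{-d/p}\le\frac{15}{16}$. Lemma \ref{lm:absorb} then applies with
$w(x)=C\|u\|_p(1+|x|)^{-d/p}$ and $\kappa=15/16$. Take $\theta=7/8$ for large $|x|$, and $\theta=0$ for the remaining
$x$, where $u\le w$ by Lemma \ref{lm:weak}.
\end{proof}

\section{Decay for potentials positive at infinity}
\noindent
In this section we assume the following.
\begin{itemize}
\item[\textbf{(A4)}] There is $r_0>0$ such that $V(x)\ge0$ for $|x|\ge r_0$.
\end{itemize}
For $|x|\ge2r_0$ put
$$
V_*(x)=\inf_{r_0\le|y|\le3|x|/2}V(y),\qquad V^*(x)=\sup_{|y|\ge|x|/2}V(y).
$$
These are non-increasing functions of $|x|$, and we also write $V_*(r)$. On the ball $B_x=B(x,|x|/2)$ we have
$0\le V_*(x)\le V\le V^*(x)$. We will always use Lemma \ref{lm:touch} with $r=R=|x|/6$, so that $B=B_x$.

\subsection{Upper bound}
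The main case is that in which the potential dominates, that is,
\begin{equation}\label{eq:dom}
\lim_{|x|\to\infty}\frac{\Psi(1/|x|)}{V_*(x)}=0 .
\end{equation}
Then $V_*>0$, and we put
$$
h(r)=\int_{2r_0\le|z|\le r}\frac{\nu(z)}{V_*(z)}\,dz .
$$

\begin{lemma}\label{lm:mass}
Assume (A4) and \eqref{eq:dom}. Let $\varphi$ be a solution with $\|\varphi\|_\infty=1$, and put
$$
u=|\varphi|,\qquad M(r)=1+\int_{|z|<r}u(z)\,dz,\qquad Q(r)=\int_{|z|\ge r}u(z)g(|z|)\,dz .
$$
Then for large $|x|$
\begin{equation}\label{eq:mass}
u(x)\le C\,\frac{\nu(x)}{V_*(x)}\,M(|x|).
\end{equation}
Moreover, for every $\delta\in(0,1)$, uniformly in $\varphi$,
\begin{equation}\label{eq:error}
Q(r)+\Phi(r)\sup_{\delta r\le|z|\le3r}u(z)=o\big(g(r)M(r)\big),\qquad r\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
Let $\eps(x)=\Phi(|x|)/V_*(x)$, which tends to zero, and
$$
N(r)=g(r)+\int u\,g_r=g(r)M(r)+Q(r),\qquad w(x)=\frac{N(|x|\vee1)}{\Phi(|x|\vee1)} .
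$$
Both $N$ and $\Phi$ are non-increasing and doubling on $[1,\infty)$, so $w\asymp w(x)$ on $B_x$. Lemma
\ref{lm:touch} with $f=u$, $m=V_*(x)$ and $b=0$, combined with Lemma \ref{lm:kernel}(3), gives for large $|x|$
$$
u(x)\le C\eps(x)\Big(\sup_{B_x}u+w(x)\Big).
$$
On each bounded set we have $u\le1\le Cw$, since $N\ge g$. As $\eps(x)\to0$, Lemma \ref{lm:absorb} shows that
$u\le Cw$ on $\R^d$. Inserting this in the last display, we get for large $|x|$
\begin{equation}\label{eq:N}
u(x)\le C\eps(x)w(x)=C\,\frac{N(|x|)}{V_*(x)} .
\end{equation}

It remains to compare $N$ with $gM$. Put $U(r)=\sup_{|z|\ge r}u(z)$. For $s\ge r$ we have
$N(s)\le g(s)M(r)+J(s)U(r)$. Recall that $J\le C\Phi$ and that $g/J$ is non-increasing. Taking the supremum over
$|x|\ge r$ in \eqref{eq:N}, we therefore obtain
$$
U(r)\le o(1)\,\sup_{s\ge r}\frac{N(s)}{J(s)}\le o(1)\Big(\frac{g(r)}{J(r)}M(r)+U(r)\Big).
$$
Thus $Q(r)\le J(r)U(r)=o(g(r)M(r))$, and so $N(r)\le2g(r)M(r)$ for large $r$. Now \eqref{eq:N} gives
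\eqref{eq:mass}. It also gives the rest of \eqref{eq:error}, because $w(z)\le C(\delta)N(r)/\Phi(r)$ for
$\delta r\le|z|\le3r$.
\end{proof}

\begin{theorem}\label{th:upper}
Assume (A1), (A2) and (A4), and let $\varphi$ be a solution.
\begin{itemize}
\item[(1)] If \eqref{eq:dom} holds and $h$ is bounded, then there are $C,R>0$ such that
$$
|\varphi(x)|\le C\|\varphi\|_\infty\frac{\nu(x)}{V_*(x)},\qquad|x|>R .
$$
In particular, $\varphi$ is integrable.
\item[(2)] If \eqref{eq:dom} holds, then for every $\eta>1$ there are $C,R>0$ such that
$$
|\varphi(x)|\le C\|\varphi\|_\infty\frac{\nu(x)}{V_*(x)}\,e^{\eta h(|x|)},\qquad|x|>R .
$$
\item[(3)] If $\varphi\in L^p(\R^d)$ with $1\le p<\infty$, then $|\varphi(x)|\le C\|\varphi\|_p(1+|x|)^{-d/p}$ on
$\R^d$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (3) follows from Lemma \ref{lm:Lp}, since $V_-$ vanishes outside a ball. For (1) and (2), let
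$\|\varphi\|_\infty=1$. Integrating \eqref{eq:mass} over spheres gives $M'\le Ch'M$ almost everywhere on some
half-line $(R,\infty)$. Hence $M(r)\le M(R)e^{Ch(r)}$. By \eqref{eq:mass} this proves (1), and it proves (2) for
some $\eta$.

The rest of the proof only serves to bring $\eta$ down to an arbitrary number greater than $1$. Fix a non-negative
$\beta\in C_{\rm c}^\infty((1,3/2))$ with $\int\beta(t)\,dt/t=1$. Put $\chi_r(z)=\beta(|z|/r)$ and
$I(r)=\int\chi_r\nu\asymp r^dg(r)$. For $\delta\le1/2$ and large $r$,
$$
L\chi_r(z)\le\begin{cases}(1+C\delta)I(r),&|z|\le\delta r,\\ C\Phi(r),&\delta r\le|z|\le3r,\\
Cr^dg(|z|),&|z|\ge3r,\end{cases}
$$
with $C$ independent of $\delta$. The middle bound follows from $|\chi_r|\le C$ and $|D^2\chi_r|\le Cr^{-2}$. In the
other two regions $L\chi_r(z)=\int\chi_r(z+y)\nu(y)\,dy$. In the first, $|\chi_r(z+y)-\chi_r(y)|$ is at most
$C\delta$ and vanishes unless $r/2\le|y|\le2r$. In the third, the integrand vanishes unless $|y|\ge|z|/2$.

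Choose $\delta$ so that $1+C\delta<\eta$. By Lemma \ref{lm:weak} and \eqref{eq:error}, for all $r$ beyond some $R$,
$$
V_*(r)\int u\chi_r\le\int Vu\chi_r\le\int u\,L\chi_r\le\eta I(r)M(r).
$$
Let $\widetilde M(r)=1+\int u(z)\Theta(|z|/r)\,dz$, where $\Theta(t)=\int_t^\infty\beta(s)\,ds/s$. Then
$M\le\widetilde M$ and $r\widetilde M'(r)=\int u\chi_r$. Since $V_*(z)\le V_*(r)$ on the support of $\chi_r$, we get
$$
(\log\widetilde M)'(r)\le\frac\eta r\int\beta\Big(\frac{|z|}r\Big)\frac{\nu(z)}{V_*(z)}\,dz .
$$
Integration over $R<r<s$ gives $M(s)\le\widetilde M(R)e^{\eta h(3s/2)}$. Finally,
$h(3s/2)-h(s)\le C\Phi(3s/2)/V_*(3s/2)$ by Lemma \ref{lm:kernel}(1), and this is bounded by \eqref{eq:dom}. Hence
$M(s)\le Ce^{\eta h(s)}$, and (2) follows from \eqref{eq:mass}.
\end{proof}

\begin{remark}
Theorem \ref{th:upper} contains \cite[Th.~4.1]{KL}. Part (1) is the same. Part (3) is stated there under additional
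hypotheses, and with an additional non-negative term on the right side. Part (2) is stated there under an additional
boundedness condition, and with the exponent $\eta_*=C_1^{-1}C_4(C_5\vee1)C_6$.

This exponent is greater than $1$. Indeed, $C_1<1$, the doubling constant $C_6$ is at least $1$, and $C_4$ is a
process-independent constant in the exit time bound $\ex^0\tau_{B(0,r)}\le C_4/\Psi(1/r)$. For the isotropic
$\alpha$-stable process $\Psi(1)=1$, and by \cite{Ge}
$$
\ex^0\tau_{B(0,1)}=\frac{\Gamma(d/2)}{2^\alpha\Gamma(1+\alpha/2)\Gamma((d+\alpha)/2)}\longrightarrow1,
\qquad\alpha\downarrow0 .
$$
Hence $C_4\ge1$.

The prefactor in \cite[Th.~4.1(2)]{KL} is printed as $\nu/V^*$. This is a misprint for $\nu/V_*$, which is what the
argument there is set up to give. Raising a continuous potential at a sequence of points can make $V^*$ decay
arbitrarily slowly, while $V_*$ and $\varphi$ do not change.
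\end{remark}

For a solution which is odd in one variable, the leading term in the integral of Lemma \ref{lm:touch} cancels. We
write $\hat z=(-z_1,z_2,\dots,z_d)$.

\begin{theorem}\label{th:odd}
In addition to the hypotheses of Theorem \ref{th:upper}(1), suppose that for some $R_0>0$
\begin{align}
|\nu(a)-\nu(b)|&\le C\frac{\nu(b)}{|b|}|a-b|,&&|a|\ge|b|\ge R_0,\label{eq:lip}\\
\frac{\nu(y)}{V_*(y)}&\le C\frac{\nu(x)}{V_*(x)},&&|y|\ge|x|/2\ge2r_0.\label{eq:mon}
\end{align}
If $\varphi(\hat z)=-\varphi(z)$ for all $z$, then there are $C,R>0$ such that for $|x|>R$
$$
|\varphi(x)|\le C\|\varphi\|_\infty\frac{\nu(x)}{V_*(x)}\bigg(\frac{\Psi(1/|x|)}{V_*(x)}
+\frac1{|x|}\int_{2r_0<|z|<|x|/2}|z_1|\frac{\nu(z)}{V_*(z)}\,dz\bigg).
$$
\end{theorem}

\begin{proof}
We may assume that $\|\varphi\|_\infty=1$ and, after a change of sign, that $\varphi(x)>0$. Apply Lemma
\ref{lm:touch} with $f=\varphi$, $m=V_*(x)$ and $b=0$, and split the integral at $|z|=|x|/2$. We have
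$\|\nu_r\|_1\le C\Phi(|x|)$, and $|x|/3<|z-y|<2|x|$ for $|z|<|x|/2$. Therefore
$$
V_*(x)\varphi(x)\le C\Phi(|x|)\sup_{|z|\ge|x|/2}|\varphi(z)|
+\frac12\int_{|z|<|x|/2}\varphi(z)\big(\nu(z-y)-\nu(\hat z-y)\big)dz .
$$
The supremum is at most $C\nu(x)/V_*(x)$, by Theorem \ref{th:upper}(1) and \eqref{eq:mon}. By \eqref{eq:lip} and
(A1), the difference of the kernels is at most $C|z_1|\nu(x)/|x|$ in absolute value. Using Theorem
\ref{th:upper}(1) again,
$$
\int_{|z|<|x|/2}|z_1||\varphi(z)|\,dz\le C+C\int_{2r_0<|z|<|x|/2}|z_1|\frac{\nu(z)}{V_*(z)}\,dz .
$$
For $|x|\ge6r_0$ the last integral is bounded away from zero, so it absorbs the constant.
\end{proof}

This is \cite[Th.~4.2(1)]{KL}, without the conditions that $\varphi\ge0$ on a half-space and that $|x_1|$ be large.
Part (2) of that theorem is a special case of Theorem \ref{th:upper}(3).

\subsection{Lower bound}
Put
$$
W(x)=V^*(x)+\Psi(1/|x|),\qquad k(r)=\int_{2r_0\le|z|\le r}\frac{\nu(z)}{W(z)}\,dz .
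$$

\begin{theorem}\label{th:lower}
Assume (A1), (A2) and (A4). There is $\eta>0$ such that every solution $\varphi\ge0$ satisfies
$$
\varphi(x)\ge c\,\frac{\nu(x)}{W(x)}\,e^{\eta k(|x|)},\qquad|x|>R,
$$
with constants $c,R>0$ depending on $\varphi$.
\end{theorem}

\begin{proof}
Let $|x|$ be large, $a>\varphi(x)$ and $f=a-\varphi$. Then $f\le a$, and $Lf=-V\varphi\ge-aV^*(x)$ in
$B_x\cap\{f>0\}$. Lemma \ref{lm:touch} with $m=0$ gives
$$
\int\varphi(z)\nu_r(z-y)\,dz\le a\big(V^*(x)+\Phi(r)+\|\nu_r\|_1\big)\le CaW(x).
$$
By Lemma \ref{lm:kernel}(3), the left side is at least $c\nu(x)M_0(|x|)$, where $M_0(s)=\int_{|z|<s}\varphi$.
Letting $a\downarrow\varphi(x)$, we obtain for some $\eta>0$
\begin{equation}\label{eq:masslow}
\varphi(x)\ge\eta\,\frac{\nu(x)}{W(x)}\,M_0(|x|).
\end{equation}
Choose $R$ so large that $M_0(R)>0$ and \eqref{eq:masslow} holds for $|x|\ge R$. Integration over spheres gives
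$M_0'\ge\eta k'M_0$ almost everywhere on $(R,\infty)$. Hence $M_0(s)\ge M_0(R)e^{\eta(k(s)-k(R))}$, and we insert
this in \eqref{eq:masslow}.
\end{proof}

The four cases of \cite[Th.~4.3]{KL} follow. In its cases (1) and (2) we have $\Psi(1/|x|)/V^*(x)\to0$, so
$W\asymp V^*$ at infinity. In cases (3) and (4) this ratio has a positive lower limit, so $W(x)\asymp\Psi(1/|x|)$ at
infinity. These replacements affect only $c$ and $\eta$. In cases (1) and (3) one drops the exponential factor.

\section{Decay for potentials negative at infinity}
\noindent
We now replace (A4) by the following.
\begin{itemize}
\item[\textbf{(A5)}] $V$ is bounded, and there is $r_0>0$ such that $0\le-V(x)\le C\Psi(1/|x|)$ for $|x|\ge r_0$.
\end{itemize}

\begin{theorem}\label{th:neg}
Assume (A1), (A2) and (A5). Suppose that for every $\eps\in(0,1)$ there is $\Lambda\ge1$ such that
$\Psi(r)\le\eps\Psi(\Lambda r)$ for $0<r\le1$. Then every solution $\varphi\in L^p(\R^d)$, $1\le p<\infty$, satisfies
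$$
|\varphi(x)|\le C\|\varphi\|_p(1+|x|)^{-d/p},\qquad x\in\R^d .
$$
\end{theorem}

\begin{proof}
For $\delta\le1/\Lambda$ and $|x|\ge r_0\vee1$ we have
$V_-(x)\le C\eps\Psi(\Lambda/|x|)\le C\eps\Phi(\delta|x|)$, by \eqref{eq:pruitt}. Thus \eqref{eq:small} holds, and
Lemma \ref{lm:Lp} applies.
\end{proof}

The bound in \cite[Th.~5.1]{KL} has a right side which is at least $C\|\varphi\|_p|x|^{-(1-\eps)d/p}$, so it follows
from Theorem \ref{th:neg}. The assumption made there on the nodal domains of $\varphi$, and the restriction of $x$ to
a half-space, are not needed.

\section{Examples and the mechanism of decay}
\noindent
Let $A=0$ and $\nu(z)\asymp|z|^{-d-\alpha}(1\vee|z|)^{\alpha-\gamma}$, where $0<\alpha<2$. The choice
$\gamma=\alpha$ gives the isotropic and anisotropic stable processes, and $\gamma>2$ gives the layered ones. In both
cases (A1) and (A2) hold, and $\Psi(r)\asymp r^{\gamma\wedge2}$ for $r\le1$. If $V(x)\asymp|x|^{-\beta}$ at infinity
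with $0<\beta<\gamma\wedge2$, then Theorems \ref{th:upper}(1) and \ref{th:lower} give
$$
\varphi(x)\asymp|x|^{-d-\gamma+\beta}
$$
at infinity for every positive solution, with constants depending on $\varphi$. If only
$V(x)\ge-C|x|^{-(\gamma\wedge2)}$ at infinity, then Lemma \ref{lm:Lp} shows that every $L^p$-solution is
$O(|x|^{-d/p})$, whatever its sign.

In general, suppose that (A4) and \eqref{eq:dom} hold, that $V^*\asymp V_*$ at infinity, and that $\varphi>0$. Then
\eqref{eq:mass} and \eqref{eq:masslow} combine to give \eqref{eq:idea} for large $|x|$, again with constants
depending on $\varphi$. The three factors in \eqref{eq:idea} are the mass of $\varphi$ closer to the origin than $x$,
the intensity $\nu(x)$ of a jump from there to $x$, and the time $1/V(x)$ for which the potential lets a path survive
near $x$. If $\nu/V$ is integrable at infinity, the mass converges and the rate is $\nu/V$. Otherwise the mass grows
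without bound, and this growth is the exponential correction in Theorems \ref{th:upper}(2) and \ref{th:lower}.

\end{document}
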